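\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{remark}
\newtheorem*{REM}{Remark}

\newcommand{\nb}{\widetilde{\nabla}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\col}{col}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[The optimal defect for graphs excluding a subgraph]{The optimal defect for colouring graphs\\ excluding a complete bipartite subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ossona de Mendez, Oum and Wood (2019) proved that a graph with no $K^*_{s,t}$ subgraph is $s$-choosable with defect bounded in terms of $s$, $t$, its maximum average degree $\delta$, and the density $\nabla$ of its shallow topological minors. For $t\geq2$ their bound has order $\delta t\nabla^{s-1}$. We prove that the optimal defect has order $(t-1)\nabla^{s-1}+\sqrt t\,\nabla\log\delta$, for each fixed $s\geq2$ and all $t\geq1$ and $2s\leq\delta\leq2\nabla$. For $s\geq3$ and $t\geq2$ we find it asymptotically, both for colourings and for list colourings. We also remove the hypotheses of the theorem: in every graph, one density parameter determines the least defect for $s$-choosability up to a factor depending only on $s$. This gives the defective choice number of every graph class.
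\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

A colouring of a graph has \emph{defect} $d$ if no vertex has more than $d$ neighbours of its own colour. A graph is \emph{$(s,d)$-colourable} if it has such a colouring with $s$ colours. It is \emph{$(s,d)$-choosable} if, whenever each vertex is given a list of $s$ colours, it has such a colouring from the lists. The \emph{defective choice number} of a graph class is the least $s$ such that, for some $d$, all its members are $(s,d)$-choosable. The subject goes back to Cowen, Cowen and Woodall \cite{CCW}; see \cite{Survey} for a survey. This paper looks for the best possible form of a theorem of Ossona de Mendez, Oum and Wood \cite{OOW}, which unifies results of Archdeacon \cite{Arch} on surfaces and of Edwards, Kang, Kim, Oum and Seymour \cite{EKKOS} on complete minors.

The graph $K^*_{s,t}$ consists of a set $S$ of $s$ vertices, $t$ vertices with neighbourhood $S$, and one vertex with neighbourhood $\{x,y\}$ for each pair $\{x,y\}\subseteq S$. The \emph{density} of a graph $H$ is $|E(H)|/|V(H)|$. The \emph{maximum average degree} $\mad(G)$ is twice the largest density of a subgraph of $G$. We write $\nb(G)$ for the largest density of a graph $H$ such that a subgraph of $G$ arises from $H$ by subdividing each edge at most once. (This is $\nb_{1/2}(G)$ in \cite{OOW}.)

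Let $\GG(s,t,\delta,\nabla)$ be the class of graphs $G$ with no $K^*_{s,t}$ subgraph, $\mad(G)\leq\delta$ and $\nb(G)\leq\nabla$. Let $D=D(s,t,\delta,\nabla)$ be the least $d$ such that every graph in this class is $(s,d)$-colourable, and let $D_\ell\geq D$ be the corresponding number for choosability. Whenever we discuss this class we assume that
\begin{equation}\label{range}
s\geq2,\qquad t\geq1,\qquad 2s\leq\delta\leq2\nabla .
\end{equation}
This is the range of interest. The case $s=1$ is a statement about maximum degree, every graph satisfies $\mad(G)\leq2\nb(G)$, and for $\delta<2s$ Havet and Sereni \cite{HS} bounded the defect in terms of $s$ and $\delta$ alone. The main theorem of \cite{OOW} says that
\[
D_\ell\leq
\begin{cases}
(\delta-s)\left((t-1)\binom{\lfloor2\nabla\rfloor}{s-1}+\nabla\right)+\delta-s+1&\text{if }s\geq3,\\
(\delta-2)t\nabla+\delta-1&\text{if }s=2.
\end{cases}
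\]

We know of no later improvement of this bound in these parameters. Bria\'nski, Hickingbotham and Wood \cite[Theorem 17]{BHW} proved that a graph with no $K_{s,t}$ subgraph is $s$-colourable with defect $c+(t-1)\binom{c}{s-1}$, where $c=\col_2(G)$ is its strong $2$-colouring number. This parameter is bounded by a function of $\nb(G)$, but not by a linear one. Liu and Wood \cite{LW} used the counting argument of \cite{OOW} to obtain structure theorems. More is known when a minor is excluded: Liu \cite{Liu} found the number of colours needed in every minor-closed class, and Gu and Xu \cite{GX} found the asymptotically optimal defect for $s$-choosability of $K_{s+1}$-minor-free graphs. Those results do not apply to $\GG(s,t,\delta,\nabla)$.

Our first result gives the order of the optimal defect throughout \eqref{range}. Subscripts on $O$, $\Omega$ and $\Theta$ show what the implied constants may depend on.

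\begin{THM}\label{order}
Both $D$ and $D_\ell$ are
$\Theta_s\big((t-1)\nabla^{s-1}+\sqrt t\,\nabla\log\delta\big)$.
\end{THM}

So the factor $\delta$ in the bound of \cite{OOW} can be dropped, except that a factor $\log\delta$ is needed when $t=1$, and when $s=2$ and $t$ is small. For $s\geq3$ and $t\geq2$ we also find the leading constants, which are different for colouring and for choosability.

\begin{THM}\label{sharp}
Fix $s\geq3$. As $\nabla\to\infty$, uniformly in $t\geq2$ and in $\delta$,
\[
D=(1+o(1))\,\frac{t-1}{s}\Big(\frac{2\nabla}{s-1}\Big)^{s-1}
\quad\text{and}\quad
D_\ell=(1+o(1))\,\frac{(t-1)(2\nabla)^{s-1}}{s!}.
\]
\end{THM}

The upper bounds on $D_\ell$ come from a theorem that has no hypotheses at all. For a vertex $v$ and a set $B\subseteq V(G)$, let $\deg_B(v):=|N(v)\cap B|$. Write $x^+:=\max\{x,0\}$, and define
\[
\rho_s(G):=\max_{\emptyset\neq B\subseteq V(G)}\ \frac1{|B|}\sum_{v\in V(G)}\big(\deg_B(v)-s+1\big)^+ .
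\]
For example, $\rho_1(G)$ is the maximum degree. Let $d_s(G)$ be the least $d$ such that $G$ is $(s,d)$-choosable.

\begin{THM}\label{general}
For each $s\geq1$ there is a constant $C_s=(2s)^{O(s)}$ such that every graph $G$ satisfies
\[
\frac{\rho_s(G)}{C_s}-1\ \leq\ d_s(G)\ \leq\ \lceil\rho_s(G)\rceil+s-1 .
\]
\end{THM}

This yields a necessary and sufficient condition in place of the sufficient condition of \cite{OOW}. A graph is \emph{$k$-degenerate} if each of its subgraphs has a vertex of degree at most $k$.

\begin{COR}\label{classes}
For every graph class $\mathcal C$ and every $s\geq1$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\mathcal C$ has defective choice number at most $s$;
\item for some $\alpha$, for all $G\in\mathcal C$ and $B\subseteq V(G)$, at most $\alpha|B|$ vertices outside $B$ have at least $s$ neighbours in $B$;
\item $\rho_s$ is bounded on $\mathcal C$;
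\item for some $d$, every graph in $\mathcal C$ is the union of an $(s-1)$-degenerate graph and a graph of maximum degree at most $d$.
\end{enumerate}
\end{COR}

The defective choice number was known for subgraph-closed classes with bounded $\nb$, and for the class of all graphs with a given bound on $\mad$ (see \cite{Survey}). For arbitrary classes, Kang \cite{Kang} extended a theorem of Alon \cite{Alon} to show that it is finite exactly when $\mad$ is bounded; see also \cite{DPS}.

Section~\ref{MainProof} proves Theorem~\ref{general} and Corollary~\ref{classes}. Section~\ref{Excluded} bounds $\rho_s$ on $\GG(s,t,\delta,\nabla)$. Section~\ref{Ordinary} obtains the smaller constant for ordinary colourings. Section~\ref{Lower} contains the constructions and completes the proofs of Theorems~\ref{order} and~\ref{sharp}. Section~\ref{Applications} lists some applications and the questions that remain.

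\section{Main Proof}
\label{MainProof}

The proof in \cite{OOW} finds an edge whose ends both have small degree. We use a flow instead. Each vertex $v$ selects a small set $P(v)$ of neighbours whose colours it will try to avoid, and the flow makes sure that no vertex is left out too often.

\begin{LEM}\label{flow}
For every graph $G$ and integer $r\geq1$, there are sets $P(v)\subseteq N(v)$ of size at most $r-1$ such that each vertex $u$ has at most $\lceil\rho_r(G)\rceil$ neighbours $v$ with $u\notin P(v)$.
\end{LEM}

\begin{proof}
Let $h:=\lceil\rho_r(G)\rceil$, and let $U$ be the set of vertices of degree greater than $h$. Form a network with a source, a sink, the nodes $u\in U$, and a node $v'$ for each $v\in V(G)$. The source sends an arc of capacity $\deg(u)-h$ to each $u\in U$. Each $u\in U$ sends an arc of capacity $1$ to $v'$ for every $v\in N(u)$. Each $v'$ sends an arc of capacity $r-1$ to the sink.

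A cut whose source side meets $U$ in $B$ has capacity at least
\[
\sum_{u\in U\setminus B}(\deg(u)-h)+\sum_{v}\min\{\deg_B(v),r-1\}.
\]
The second sum equals $\sum_{u\in B}\deg(u)-\sum_v(\deg_B(v)-r+1)^+$, which is at least $\sum_{u\in B}(\deg(u)-h)$. Hence some integral flow saturates every arc leaving the source. Let $P(v)$ be the set of all $u$ such that the arc $uv'$ carries flow.
\end{proof}

\begin{LEM}\label{decompose}
Every graph $G$ is the union of an $(s-1)$-degenerate graph and a graph of maximum degree at most $\lceil\rho_s(G)\rceil+s-1$.
\end{LEM}

\begin{proof}
Apply Lemma~\ref{flow} with $r=s$. By averaging, every non-empty set $X\subseteq V(G)$ has a vertex that lies in $P(v)$ for at most $s-1$ vertices $v\in X$. Repeatedly placing such a vertex last, we order $V(G)$ so that each vertex $x$ lies in $P(v)$ for at most $s-1$ vertices $v$ preceding $x$.

Let $G_1$ consist of the edges $uv$ such that $u\in P(v)$ and $u$ precedes $v$. Then $G_1$ is $(s-1)$-degenerate. Fix a vertex $x$, and let $xv$ be an edge outside $G_1$. Either $x\notin P(v)$, which holds for at most $\lceil\rho_s(G)\rceil$ neighbours $v$, or $x\in P(v)$ and $v$ precedes $x$, which holds for at most $s-1$.
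\end{proof}

For the converse we need some elementary counting. Let $n_m(B)$ be the number of vertices $v\notin B$ with $\deg_B(v)\geq m$. We use the fact that a binomial random variable whose mean is at least an integer $m$ is itself at least $m$ with probability at least $\frac12$ \cite{KB}.

\begin{LEM}\label{count}
Let $G$ be a graph.
\begin{enumerate}[(i)]
\item If $\mad(G)\leq\delta$ and $B\subseteq V(G)$, then the sum of $\deg_B(v)$ over all $v$ with $v\in B$ or $\deg_B(v)>\delta$ is at most $2\delta|B|$.
\item Let $m\geq1$ be an integer, and suppose that $n_m(B)\leq\alpha|B|$ for every $B$. Then $n_{m'}(B)\leq2\alpha m|B|/m'$ for every $B$ and every $m'\geq m$, and $\mad(G)\leq(4\alpha+2)m$.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) The vertices of $B$ contribute $2|E(G[B])|\leq\delta|B|$. Let $A$ be the set of vertices $v\notin B$ with $\deg_B(v)>\delta$, and let $e$ be their contribution. Then $2e\leq\delta(|A|+|B|)\leq e+\delta|B|$, so $e\leq\delta|B|$.

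(ii) Form $B'$ by keeping each vertex of $B$ independently with probability $p:=m/m'$. Then $\frac12n_{m'}(B)\leq\EE\,n_m(B')\leq\alpha p|B|$, which is the first claim. Next let $H$ be a subgraph with minimum degree $k\geq m$, and form $B'$ by keeping each vertex of $H$ independently with probability $p:=m/k$. Each vertex of $H$ is counted by $n_m(B')$ with probability at least $(1-p)/2$. Thus $(1-p)/2\leq\alpha p$, that is, $k\leq(2\alpha+1)m$. So $G$ is $(2\alpha+1)m$-degenerate, and the second claim follows.
\end{proof}

The next lemma combines random lists, as in \cite{Alon,Kang}, with the usual bad list assignment for $K_{s,t}$ (see \cite[Lemma 35]{Survey}). Let $[s]:=\{1,\dots,s\}$.

\begin{LEM}\label{lists}
Let $C:=4e^ss^{s+1}$. If $G$ is $(s,d)$-choosable and $B\subseteq V(G)$, then
\[
\sum_{v\notin B}g_v\leq C(d+1)|B|,\qquad\text{where }g_v:=\min\{\lfloor\deg_B(v)/s\rfloor,\,d+1\}.
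\]
\end{LEM}

\begin{proof}
For each $v\notin B$ fix $g_v$ disjoint $s$-subsets of $N(v)\cap B$. Given a partition $B_1,\dots,B_s$ of $B$, let $w_v$ be the number of these subsets that meet every $B_j$. In a uniformly random partition, each subset does so with probability $s!/s^s\geq e^{-s}$. So we may fix a partition with $W:=\sum_{v\notin B}w_v\geq e^{-s}\sum_{v\notin B}g_v$.

Give every vertex of $B_j$ the list $\{j\}\times[s]$. Independently give each $v\notin B$ a list formed by choosing one colour uniformly from each of these $s$ lists. Fix a colouring $c$ of $B$ from its lists. Call $v\notin B$ \emph{caught} if every colour in its list appears at least $w_v/s$ times on $N(v)\cap B$. Since $v$ has at least $w_v$ neighbours in each $B_j$, it is caught with probability at least $s^{-s}$. Let $X_c$ be the sum of $w_v$ over the caught vertices.

Every extension of $c$ has at least $X_c/s$ monochromatic edges incident with $B$. So if $c$ extends to a colouring with defect $d$, then $X_c\leq sd|B|$. Now $w_v\leq d+1$, and $1-e^{-x}\geq x/2$ for $x\in[0,1]$. Thus
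\[
\EE\,e^{-X_c/(d+1)}\leq\prod_{v\notin B}\Big(1-\frac{s^{-s}w_v}{2(d+1)}\Big)\leq\exp\Big(-\frac{s^{-s}W}{2(d+1)}\Big).
\]
By Markov's inequality, $\PP(X_c\leq sd|B|)\leq\exp\big(s|B|-s^{-s}W/(2d+2)\big)$. There are $s^{|B|}\leq e^{s|B|}$ choices of $c$, and for every outcome of the lists one of them extends. Hence $s^{-s}W/(2d+2)\leq2s|B|$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
An $(s-1)$-degenerate graph can be properly coloured from any lists of size $s$. So Lemma~\ref{decompose} gives the upper bound.

Let $d:=d_s(G)$. By Lemma~\ref{lists}, $n_{s(d+1)}(B)\leq C|B|$ for every $B$. By Lemma~\ref{count}(ii), $\mad(G)\leq\delta:=(4C+2)s(d+1)$. If $v\notin B$ and $\deg_B(v)\leq\delta$, then
\[
(\deg_B(v)-s+1)^+\leq s\lfloor\deg_B(v)/s\rfloor\leq\frac{\delta}{d+1}\,g_v .
\]
Lemmas~\ref{count}(i) and~\ref{lists} now give $\rho_s(G)\leq(C+2)\delta$. Take $C_s:=(C+2)(4C+2)s$.
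\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
By Lemma~\ref{lists}, (a) implies (b). Given (b), Lemma~\ref{count} shows that $\mad(G)\leq\delta:=(4\alpha+2)s$ and then that $\rho_s(G)\leq(\alpha+2)\delta$, so (c) holds. By Lemma~\ref{decompose}, (c) implies (d). Greedy colouring shows that (d) implies (a).
\end{proof}

\begin{REM}
The order of $\log C_s$ is best possible. Clearly $\rho_s(K_{s,t})\geq t/s$, and we claim that $d_s(K_{s,t})\leq t/s^s$. If two lists on the side of size $s$ intersect, then there is a proper colouring. Otherwise each vertex on the other side has its whole list used by at most one of the $s^s$ colourings of that side. So some colouring has at most $t/s^s$ monochromatic edges. Hence $C_s\geq s^{s-1}$.
\end{REM}

\section{Excluded Subgraphs}
\label{Excluded}

This section bounds $\rho_r$ on $\GG(s,t,\delta,\nabla)$. For real $x$, let $\binom xj:=x(x-1)\cdots(x-j+1)/j!$. We start by counting cliques. Eden, Ron and Seshadhri \cite{ERS} proved a similar bound in terms of arboricity.

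\begin{LEM}\label{cliques}
If every subgraph of $H$ has density at most $\nabla$, where $\nabla\geq s$, then $H$ has at most $\frac1s\binom{2\nabla}{s-1}|V(H)|$ cliques of size $s$.
\end{LEM}

\begin{proof}
By the max-flow min-cut theorem, each edge $uw$ can be split into non-negative weights with $f(u,w)+f(w,u)=1$, so that $\sum_wf(u,w)\leq\nabla$ for all $u$. Let $k_j$ be the number of cliques of size $j$. Sum $f(u,w)$ over all triples $(K,u,w)$ where $K$ is a clique of size $j$, $u\in K$, and $w\notin K$ is adjacent to all of $K$. The total is $\binom{j+1}2k_{j+1}$, and each $K$ contributes at most $j\nabla-\binom j2$. So $k_{j+1}\leq\frac{2\nabla-j+1}{j+1}\,k_j$. Apply this for $j=1,\dots,s-1$.
\end{proof}

From now on let
\[
\kappa:=\frac{t-1}{s}\binom{2\nabla}{s-1},\qquad
M:=\big\lceil s(1+\kappa/\nabla)^{1/s}\big\rceil,\qquad
\xi:=2\delta+M\nabla(1+4\ln\delta).
\]
The first step of the next proof is the greedy contraction of \cite{EKKOS,OOW}, in the form used in \cite{LW}.

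\begin{LEM}\label{rho}
For every $G\in\GG(s,t,\delta,\nabla)$ and every integer $r\geq s$,
\[
\rho_r(G)\leq\frac{\kappa}{\binom{r-1}{s-1}}+\min\{\xi,\ 2\delta+(\delta-s+1)\nabla\}.
\]
\end{LEM}

\begin{proof}
Fix $B\subseteq V(G)$. Go through the vertices $v\notin B$, assigning to $v$ a pair in $N(v)\cap B$ that has not yet been assigned, if there is one. Let $W$ be the set of vertices that receive a pair, and let $H$ be the graph on $B$ whose edges are these pairs. Subdividing each edge of $H$ once gives a subgraph of $G$. So every subgraph of $H$ has density at most $\nabla$, and in particular $|W|\leq\nabla|B|$.

For $v\notin B\cup W$, the set $N(v)\cap B$ is a clique of $H$. A clique of size $s$ in $H$ has at most $t-1$ common neighbours outside $B\cup W$, since $G$ has no $K^*_{s,t}$ subgraph. By Lemma~\ref{cliques},
\begin{equation}\label{binoms}
\sum_{v\notin B\cup W}\binom{\deg_B(v)}s\leq\kappa|B| .
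\end{equation}

We now bound $\sum_v(\deg_B(v)-r+1)^+$. For every integer $m\geq0$,
\[
\binom ms=\sum_{j=s}^m\binom{j-1}{s-1}\geq(m-r+1)^+\binom{r-1}{s-1}.
\]
So the vertices outside $B\cup W$ contribute at most $\kappa|B|/\binom{r-1}{s-1}$. By Lemma~\ref{count}(i), the vertices with $v\in B$ or $\deg_B(v)>\delta$ contribute at most $2\delta|B|$. It remains to consider the vertices $v\in W$ with $\deg_B(v)\leq\delta$. They clearly contribute at most $(\delta-s+1)\nabla|B|$.

For the other bound, note that $\binom Ms\geq(M/s)^s\geq\kappa/\nabla$. So \eqref{binoms} gives $n_M(B)\leq|W|+\kappa|B|/\binom Ms\leq2\nabla|B|$, and this holds for every set $B$. By Lemma~\ref{count}(ii), $n_m(B)\leq4M\nabla|B|/m$ for $m\geq M$. Hence the remaining vertices contribute at most
\[
M|W|+\sum_{M<m\leq\delta}n_m(B)\leq M\nabla(1+4\ln\delta)|B|.\qedhere
\]
\end{proof}

Theorem~\ref{general} and Lemma~\ref{rho} with $r=s$ give the following explicit bound.

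\begin{THM}\label{upper}
$D_\ell\leq\big\lceil\kappa+\min\{\xi,\ 2\delta+(\delta-s+1)\nabla\}\big\rceil+s-1$.
\end{THM}

If $t=1$ then $\kappa=0$ and $M=s$. If $s=2$ then $\kappa=(t-1)\nabla$ and $M=\lceil2\sqrt t\,\rceil$. In both cases $\xi=O_s(\sqrt t\,\nabla\log\delta)$. If $s\geq3$ and $t\geq2$, then $\kappa=\Theta_s(t\nabla^{s-1})$. In particular $\kappa/\nabla=\Omega_s(\nabla)$, and so
\begin{equation}\label{error}
\xi=O_s\big(\kappa\,(\kappa/\nabla)^{1/s-1}\log\nabla\big)=O_s\big(\kappa\,\nabla^{-2/3}\log\nabla\big).
\end{equation}
This proves the upper bound in Theorem~\ref{order}, and the upper bound on $D_\ell$ in Theorem~\ref{sharp}.

\section{Ordinary Colourings}
\label{Ordinary}

Call a set of vertices \emph{rainbow} if its vertices have distinct colours. With only $s$ colours, a vertex is forced into a monochromatic edge only by a rainbow $s$-set of neighbours, and only a fraction of the cliques in Lemma~\ref{cliques} can be rainbow. The difficulty is that we must decide which vertex pays for each clique before the colouring is known. The following inequality makes this possible.

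\begin{LEM}\label{inequality}
For $s\geq1$ and positive reals $y_1,\dots,y_s$,
\[
\sum_{u=1}^s\ \prod_{w\neq u}\frac{y_u}{y_u+y_w}\ \geq\ s\,2^{1-s}.
\]
\end{LEM}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Let $\pi_u$ be the product indexed by $u$. Apply the induction hypothesis with $y_w$ omitted, and sum over $w$. This gives
\[
\sum_w\sum_{u\neq w}\pi_u\Big(1+\frac{y_w}{y_u}\Big)\geq s(s-1)2^{2-s}.
\]
For distinct $u$ and $w$ we have $\pi_u/y_u=(y_u+y_w)^{-1}\prod_{z\neq u,w}y_u/(y_u+y_z)$. Hence $(y_u-y_w)(\pi_u/y_u-\pi_w/y_w)\geq0$, which rearranges to $\pi_uy_w/y_u+\pi_wy_u/y_w\leq\pi_u+\pi_w$. So the left side of the display is at most $2(s-1)\sum_u\pi_u$, and the result follows.
\end{proof}

We use the following standard tools (see \cite{AS}). If $Y$ is a sum of independent $\{0,1\}$-variables with $\EE Y\leq\mu$, and $0<\eps<1$, then $\PP(Y\geq(1+\eps)\mu)\leq e^{-\eps^2\mu/3}$. The Local Lemma says that finitely many events can all be avoided if each has probability at most $p$, each is mutually independent of all but at most $N$ others, and $ep(N+1)\leq1$. The weights $y_u$ below are adapted from Zermelo's method of ranking players in a tournament \cite{Zermelo}.

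\begin{LEM}\label{assign}
Fix $s\geq3$ and $\eps\in(0,\frac12)$, and let $\lambda$ be sufficiently large. Let $H$ be a graph in which every subgraph has density at most $\lambda-1$. Then each clique $K$ of size $s$ can be assigned a vertex $\psi(K)\in K$ so that, for every vertex $u$ and every map $c\colon V(H)\to[s]$, the number of rainbow cliques $K$ with $\psi(K)=u$ is at most
\[
\frac{1+\eps}{1-\eps}\cdot\frac1s\Big(\frac{2\lambda}{s-1}\Big)^{s-1}.
\]
\end{LEM}

\begin{proof}
For $z\in[0,\infty)^{V(H)}$, let
\[
f(z):=\lambda\sum_uz_u+\sum_{uw\in E(H)}\ln(e^{-z_u}+e^{-z_w}).
\]
Applying the density assumption to the sets $\{u:z_u>\theta\}$ and integrating over $\theta>0$ gives $\sum_{uw\in E(H)}\min\{z_u,z_w\}\leq(\lambda-1)\sum_uz_u$. So $f(z)\geq\sum_uz_u$, and $f$ attains a minimum. At that point every partial derivative is non-negative. With $y_u:=e^{-z_u}$ and $x_{uw}:=y_u/(y_u+y_w)$, this says that
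\begin{equation}\label{weights}
\sum_{w\in N_H(u)}x_{uw}\leq\lambda\qquad\text{for every }u.
\end{equation}

Let $\eta:=\eps2^{1-s}$ and $S(u):=\{w\in N_H(u):x_{uw}\geq\eta\}$, so $|S(u)|\leq\lambda/\eta$. For a clique $K$ of size $s$ and $u\in K$, let $\pi(K,u):=\prod_{w\in K\setminus\{u\}}x_{uw}$. Call $u$ \emph{eligible} for $K$ if $K\setminus\{u\}\subseteq S(u)$. If $u$ is not eligible then $\pi(K,u)<\eta$. By Lemma~\ref{inequality}, the sum of $\pi(K,u)$ over the eligible $u$ is at least $(1-\eps)s2^{1-s}$. Independently for each $K$, choose $\psi(K)$ among the eligible vertices with probability proportional to $\pi(K,u)$.

Fix $u$ and a map $c\colon S(u)\cup\{u\}\to[s]$. By \eqref{weights} and the AM--GM inequality, the expected number of rainbow cliques $K$ with $\psi(K)=u$ is at most
\[
\frac{2^{s-1}}{(1-\eps)s}\prod_{j\neq c(u)}\ \sum_{\substack{w\in S(u)\\c(w)=j}}x_{uw}\ \leq\ \frac1{(1-\eps)s}\Big(\frac{2\lambda}{s-1}\Big)^{s-1}=:\mu .
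\]
Let $\mathcal E_u$ be the event that this number exceeds $(1+\eps)\mu$ for some $c$. Then $\PP(\mathcal E_u)\leq s^{1+\lambda/\eta}e^{-\eps^2\mu/3}$. The event $\mathcal E_u$ depends only on the choices for the at most $(\lambda/\eta)^{s-1}$ cliques for which $u$ is eligible. So it is mutually independent of all but at most $s(\lambda/\eta)^{s-1}$ other events. Since $s\geq3$, we have $\mu=\Omega_s(\lambda^2)$. Thus the Local Lemma applies when $\lambda$ is large.
\end{proof}

\begin{THM}\label{ordinary}
Fix $s\geq3$. As $\nabla\to\infty$, uniformly in $t\geq2$ and in $\delta$,
\[
D\leq(1+o(1))\,\frac{t-1}s\Big(\frac{2\nabla}{s-1}\Big)^{s-1}.
\]
\end{THM}

\begin{proof}
Fix $\eps\in(0,\frac12)$ and an integer $r\geq s$ with $\binom r{s-1}\geq1/\eps$. Let $G\in\GG(s,t,\delta,\nabla)$. By Lemma~\ref{rho} and \eqref{error}, $\rho_{r+1}(G)\leq\eps\kappa+o(\kappa)$. By Lemma~\ref{flow}, there are sets $P(v)\subseteq N(v)$ of size at most $r$ such that each vertex $u$ has at most $\eps\kappa+o(\kappa)$ neighbours $v$ with $u\notin P(v)$.

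We first shrink these sets to cliques of a sparse graph. Say that $v$ \emph{covers} each pair contained in $P(v)$, so $v$ covers at most $r^2$ pairs. Let $\Lambda:=t+s^2+r^2$. Let $H'$ and $H$ be the graphs on $V(G)$ whose edges are the pairs covered at least once and at least $\Lambda$ times, respectively.

Suppose that some pairs inside a set $B$ are matched to distinct vertices covering them. At most $|B|$ of these vertices lie in $B$, and the others subdivide the edges of a graph on $B$. So there are at most $(\nabla+1)|B|$ such pairs. Since $\Lambda\geq r^2$, Hall's theorem matches all edges of $H$ in this way. Thus every subgraph of $H$ has density at most $\nabla+1$. In a maximal such matching for $H'[B]$, every edge of $H'[B]$ is covered by a matched vertex. Thus every subgraph of $H'$ has density at most $r^2(\nabla+1)$. So $H'$ has an orientation with out-degrees at most $2r^2(\nabla+1)$.

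Obtain $P'(v)$ from $P(v)$ by deleting the tail of every edge of $H'-E(H)$ that $v$ covers. Then $P'(v)$ is a clique of $H$. Each vertex is deleted from at most $2r^2(\nabla+1)\Lambda=o(\kappa)$ sets. So each $u$ still has at most $\eps\kappa+o(\kappa)$ neighbours $v$ with $u\notin P'(v)$.

A clique $K$ of size $s$ in $H$ has at most $t-1$ common neighbours in $G$. Otherwise take $t$ of them. Since $\Lambda\geq t+s+\binom s2$, we can then choose distinct further vertices outside $K$ covering the pairs in $K$, which gives a $K^*_{s,t}$ subgraph.

Apply Lemma~\ref{assign} to $H$ with $\lambda:=\nabla+2$. Order $V(G)$ so that each vertex has at most $\delta$ earlier neighbours, and colour the vertices in this order as follows. On reaching $v$, let $Z$ be the set of vertices of $P'(v)$ that are already coloured. Call $u\in Z$ \emph{exposed} if $u=\psi(K)$ for some rainbow $s$-set $K\subseteq Z$. There is a colour $j\in[s]$ that appears on no unexposed vertex of $Z$. For otherwise, one unexposed vertex of each colour would form a rainbow set $K$, and yet $\psi(K)$ is exposed. Give $v$ the colour $j$.

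Consider the neighbours $v$ of a vertex $u$ that have the same colour as $u$. At most $\delta=o(\kappa)$ of them precede $u$, and at most $\eps\kappa+o(\kappa)$ satisfy $u\notin P'(v)$. Each of the others is a common neighbour of a rainbow clique $K$ of $H$ with $\psi(K)=u$. So the defect is at most
\[
\frac{1+\eps}{1-\eps}\cdot\frac{t-1}s\Big(\frac{2\nabla+4}{s-1}\Big)^{s-1}+\eps\kappa+o(\kappa).
\]
Since $\kappa=O_s((t-1)\nabla^{s-1})$ and $\eps$ is arbitrary, the result follows.
\end{proof}

\section{Lower Bounds}
\label{Lower}

\subsection{Forcing Colours}

Let $T(h,d)$ be obtained from the complete $(d+1)$-ary rooted tree with $h$ levels by joining each vertex to all its ancestors. This is the standard example of \cite{EKKOS}; see also \cite{HS}. It is chordal with clique number $h$. Every colouring of it with defect $d$ has a rainbow clique of size $h$: one of the $d+1$ subtrees below the root avoids the colour of the root, and we continue in that subtree.

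We use these graphs to prescribe the colours on one side of a bipartite graph. A \emph{template} is a bipartite graph $F$ with parts $A$ and $B\neq\emptyset$, together with a colour $\gamma(b)$ for each $b\in B$ and a list $L(a)$ of $s$ colours for each $a\in A$. Its \emph{load} is
\[
\frac1{|B|}\sum_{a\in A}\ \min_{j\in L(a)}|N(a)\cap\gamma^{-1}(j)| .
\]
Let $\beta(F)$ be the largest density of a graph whose vertices lie in $B$ and whose edges can be matched to distinct common neighbours in $A$.

\begin{LEM}\label{force}
Let $F$ be a template with no $K^*_{s,t}$ subgraph, such that $\beta(F)\leq\nabla-s+1$ and every vertex of $A$ has degree at most $\delta/2$. Then $D_\ell$ is at least the load of $F$. If all the colours of the template lie in $[s]$, then so is $D$.
\end{LEM}

\begin{proof}
Let $d\geq0$ be an integer less than the load. Take disjoint copies $T_b$ of $T(s,d)$, one for each $b\in B$. For every choice $(R_b)_{b\in B}$ of cliques $R_b\subseteq V(T_b)$ of size $s-1$, add $d(s-1)|B|+1$ new disjoint copies of $F$, and join each of the new copies of $b$ to all of $R_b$. Call the resulting graph $G$.

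For each $b$ choose a set $L_b$ of $s$ colours containing $\gamma(b)$, with $L_b=[s]$ if all colours of the template lie in $[s]$. Give the list $L_b$ to the vertices of $T_b$ and to the copies of $b$, and give the list $L(a)$ to the copies of $a\in A$. Suppose that $G$ has a colouring from these lists with defect $d$. Each $T_b$ has a rainbow clique of size $s$, and hence a clique $R_b$ of size $s-1$ coloured with exactly $L_b\setminus\{\gamma(b)\}$. At most $d(s-1)|B|$ monochromatic edges meet $\bigcup_bR_b$. So some copy of $F$ attached to these cliques is joined to them by no monochromatic edge. In this copy each $b$ has colour $\gamma(b)$. By the definition of load, the copy contains more than $d|B|$ monochromatic edges, each meeting its copy of $B$. This is a contradiction.

It remains to show that $G\in\GG(s,t,\delta,\nabla)$. Let $G_0$ be obtained from $G$ by deleting all copies of $A$. Then $G_0$ is chordal with clique number $s$, so it has treewidth $s-1$. Hence it has no $K_{s+1}$ minor, and each of its minors has density at most $s-1$. Since the deleted vertices have degree at most $\delta/2$, and $s\leq\delta/2$, we have $\mad(G)\leq\delta$.

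Suppose that a subgraph of $G$ arises from $H$ by subdividing each edge at most once. Let $V_A$ be the set of vertices of $H$ in copies of $A$, and let $V_0:=V(H)\setminus V_A$. At most $\nabla|V_A|$ edges of $H$ meet $V_A$. At most $\beta(F)|V_0|$ edges inside $V_0$ are subdivided by a vertex in a copy of $A$. The other edges form a minor of $G_0$, so there are at most $(s-1)|V_0|$ of them. Thus $\nb(G)\leq\nabla$.

Finally, $E(G)$ is partitioned into $E(G_0)$ and the edge sets of the copies of $F$. Two $B$-vertices of the same copy have no common neighbour in $G_0$. So every $4$-cycle of $G$ lies within one part. Any two edges of $K^*_{s,t}$ are linked by a sequence of $4$-cycles in which consecutive cycles share an edge. So a $K^*_{s,t}$ subgraph of $G$ would lie within one part. But $F$ has no such subgraph, and neither does $G_0$, since $K^*_{s,t}$ has a $K_{s+1}$ minor.
\end{proof}

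\subsection{The Main Term}

\begin{LEM}\label{mainlower}
For $t\geq2$,
\[
D\geq\frac{t-1}s\Big\lfloor\frac{2(\nabla-s+1)}{s-1}\Big\rfloor^{s-1}
\quad\text{and}\quad
D_\ell\geq\frac{t-1}s\binom{\lfloor2\nabla\rfloor-2s+2}{s-1}.
\]
\end{LEM}

\begin{proof}
Let $B$ have $n$ vertices of each colour in $[q]$. For each rainbow $s$-set $K\subseteq B$, put $t-1$ vertices in $A$ with neighbourhood $K$ and list $\gamma(K)$. The load of this template $F$ is
\[
\frac{t-1}{qn}\binom qsn^s=\frac{t-1}s\binom{q-1}{s-1}n^{s-1}.
\]
Two vertices of the same colour have no common neighbour, so $\beta(F)\leq(q-1)n/2$. The vertices of the set $S$ in $K^*_{s,t}$ have degree $s+t-1>s$. So in a $K^*_{s,t}$ subgraph of $F$ they would lie in $B$, where they have at most $t-1$ common neighbours. Hence there is no such subgraph.

Apply Lemma~\ref{force} with $q=s$ and $n=\lfloor2(\nabla-s+1)/(s-1)\rfloor$, and then with $n=1$ and $q=\lfloor2\nabla\rfloor-2s+3$. (If $n=0$ or $q<s$, the claimed bound is $0$.)
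\end{proof}

Theorem~\ref{sharp} follows from Lemma~\ref{mainlower}, Theorems~\ref{upper} and~\ref{ordinary}, and \eqref{error}.

\subsection{The Logarithmic Term}

Here we superimpose many small dense graphs of different sizes. The idea of a random bipartite graph with many degree scales is due to Pyber, R\"odl and Szemer\'edi \cite{PRS}. The small graphs are an additive variant of those of F\"uredi \cite{Furedi}.

\begin{LEM}\label{block}
Let $h$ and $Q$ be powers of $2$ with $Q\geq\max\{s,h\}$. There is a bipartite graph $\Gamma_Q$ in which one part $A_Q$ has $Q^2/h$ vertices and the other part is split into $s$ classes of size at most $Q^2/h$, such that each vertex of $A_Q$ has exactly $\lfloor Q/s\rfloor$ neighbours in each class, and any two vertices have at most $h$ common neighbours.
\end{LEM}

\begin{proof}
Let $U$ be an additive subgroup of $\FF_Q$ of order $h$. Let $X_1,\dots,X_s$ be disjoint subsets of $\FF_Q$ of size $\lfloor Q/s\rfloor$. Let $A_Q$ be a copy of $\FF_Q\times(\FF_Q/U)$, and let the $j$-th class be a copy of $X_j\times(\FF_Q/U)$. Join $(x,y)$ and $(x',y')$ in opposite parts if $xx'+U=y+y'$. Given $(x,y)$, each $x'$ determines $y'$, which gives the degrees. A common neighbour $(x',y')$ of distinct vertices $(x_1,y_1)$ and $(x_2,y_2)$ in the same part satisfies $(x_1-x_2)x'+U=y_1-y_2$. This has no solution if $x_1=x_2$, and has $h$ solutions $x'$ otherwise.
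\end{proof}

We use the following form of the Chernoff bound: if $Y$ is a sum of independent variables with values in $[0,b]$, then $\PP(Y\geq x)\leq(e\,\EE Y/x)^{x/b}$ for all $x>0$.

\begin{LEM}\label{loglower}
Suppose that $\nabla\geq(60s)^4$. Let $h$ be the largest power of $2$ with $h\leq t$. Let $\QQ$ be the set of powers $Q$ of $2$ with $\max\{s,h\}\leq Q\leq\nabla^{1/4}$ and $s\lfloor Q/s\rfloor\leq\delta/2$. Then
\[
D\geq\frac{|\QQ|\sqrt h\,\nabla}{120s^2}.
\]
\end{LEM}

\begin{proof}
Let $k:=\nabla/60$ and $R:=\nabla^{1/4}$, so $k\geq sR^3$. For $Q\in\QQ$ let $r_Q:=Q/\sqrt h$, so $1\leq r_Q\leq R$ and $|A_Q|=r_Q^2$. Let $B$ have $n$ vertices of each colour in $[s]$, where $n\to\infty$ with all other parameters fixed.

For each $Q\in\QQ$ take $\lfloor kn/r_Q^3\rfloor$ copies of $\Gamma_Q$, called \emph{blocks}. Independently for each block and each $j\in[s]$, identify the $j$-th class with vertices of colour $j$ in $B$ by a uniformly random injection. The copies of the sets $A_Q$ remain disjoint. Let $A$ be their union, and give every vertex of $A$ the list $[s]$. A given pair of vertices of $B$ lies in a given copy of $\Gamma_Q$ with probability at most $(r_Q^2/n)^2$.

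Fix a non-empty set $Z\subseteq B$, and let $z:=|Z|$ and $p:=z/n$. For a copy $\Gamma$ of $\Gamma_Q$, let
\[
Y_\Gamma:=\min\Big\{\binom{|Z\cap V(\Gamma)|}2,\ r_Q^2\Big\},
\]
and let $Y(Z)$ be the sum of $Y_\Gamma$ over all blocks. A graph on $Z$ whose edges are matched to distinct common neighbours in $A$ has at most $Y(Z)$ edges. We have $\EE Y_\Gamma\leq\min\{p^2r_Q^4,r_Q^2\}$. Summing geometric series,
\[
\EE Y(Z)\leq kz\sum_{Q\in\QQ}\min\Big\{pr_Q,\frac1{pr_Q}\Big\}\leq kz\min\{4,\,2pR\}.
\]
The variables $Y_\Gamma$ are independent and at most $R^2$. Since $4e/30<1/e$ and $k\geq sR^3$,
\[
\PP\big(Y(Z)\geq30kz\big)\leq\min\{1/e,\,pR\}^{30sRz}\leq\big(pR\,e^{1-30sR}\big)^z\leq\big(p\,e^{-28s}\big)^z .
\]
There are $\binom{sn}z\leq(es/p)^z$ sets of size $z$, and $\sum_{z\geq1}(se^{1-28s})^z<\frac14$. So with probability greater than $\frac34$, we have $Y(Z)\leq\nabla|Z|/2$ for every $Z$.

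There are $O(n^2)$ pairs of blocks, and each pair shares two vertices with probability $O(n^{-2})$. By Markov's inequality, with probability at least $\frac12$ only $O(1)$ pairs do so. Fix an outcome with both properties, and delete one block from each such pair, keeping all of $B$. Let $F$ be the resulting template.

Two blocks of $F$ share at most one vertex, so any two vertices have at most $h\leq t$ common neighbours. Thus $F$ has no $K_{2,t+1}$ subgraph, and hence no $K^*_{s,t}$ subgraph. The vertices of $A$ have degree at most $\delta/2$, and $\beta(F)\leq\nabla/2\leq\nabla-s+1$. Each copy of $\Gamma_Q$ contributes $r_Q^2\lfloor Q/s\rfloor\geq r_Q^3\sqrt h/(2s)$ to the sum defining the load. So the load is at least $|\QQ|k\sqrt h/(2s^2)-o(1)$, and Lemma~\ref{force} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
The upper bound was proved in Section~\ref{Excluded}. It remains to bound $D$ from below.

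First suppose that $\nabla<(60s)^4$. Then it suffices to show that $D\geq t/s$. The graph $K_{s+1}$ belongs to $\GG(s,t,\delta,\nabla)$, so $D\geq1$. This settles the case $t\leq s$. For $t>s$, consider $T(s+1,t-2)$, which is not $(s,t-2)$-colourable. It has treewidth $s$, so it satisfies the bounds on $\mad$ and $\nb$. A clique of size $s$ in it has at most $t-1$ common neighbours. Every other $s$-set has at most $s\leq t-1$ common neighbours, since these are common ancestors of two of its vertices. So this graph belongs to $\GG(s,t,\delta,\nabla)$, and $D\geq t-1\geq t/s$.

Now suppose that $\nabla\geq(60s)^4$. By Lemma~\ref{mainlower}, $D=\Omega_s((t-1)\nabla^{s-1})$. We show that also $D=\Omega_s(\sqrt t\,\nabla\log\delta)$. The set $\QQ$ in Lemma~\ref{loglower} contains every power of $2$ between $st$ and $(\delta/2)^{1/4}$. So if $\delta\geq2(2st)^8$, then $|\QQ|\geq\frac18\log_2(\delta/2)$, and we are done since $h>t/2$. Assume that $\delta<2(2st)^8$. If $t\geq2$, then $\sqrt t\log\delta=O_s(t-1)$, and the first bound suffices. If $t=1$, then $\log\delta=O_s(1)$ and $\QQ$ contains the power of $2$ in $[s,2s)$, so Lemma~\ref{loglower} suffices.
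\end{proof}

\section{Applications and Open Problems}
\label{Applications}

Theorem~\ref{upper} improves several bounds that were derived from the main theorem of \cite{OOW}. In each case we take the parameters from that paper.
\begin{itemize}
\item Linklessly embeddable graphs lie in $\GG(4,4,8,4)$, so they are $(4,81)$-choosable. The defect in \cite{OOW} is $440$.
\item Knotlessly embeddable graphs lie in $\GG(5,3,10,5)$, so they are $(5,138)$-choosable. The defect in \cite{OOW} is $660$.
\item Graphs with no subdivision of $K_{s+1}$ have no $K^*_{s,1}$ subgraph and have $\nb=O(s^2)$. So they are $s$-choosable with defect $O(s^3\log s)$, in place of $O(s^4)$.
\item If every subgraph $H$ of $G$ can be drawn on a surface of Euler genus $g$ with at most $k|E(H)|$ crossings, then $G$ is $3$-choosable with defect $O((k+1)^2(g+1)^3)$, in place of $O((k+1)^{5/2}(g+1)^{7/2})$.
\end{itemize}

Two questions about the optimal defect remain. The first concerns the leading constant outside the range of Theorem~\ref{sharp}. For $s=2$, Theorem~\ref{upper} and Lemma~\ref{mainlower} show that $D$ and $D_\ell$ equal $(1+o(1))t\nabla$ provided $\nabla\to\infty$ and $t/\log^2\delta\to\infty$. When $t=1$, or when $s=2$ and $t=O(\log^2\delta)$, we have determined only the order of magnitude. The second question concerns the dependence on $s$. The term $\kappa$ in Theorem~\ref{upper} and the lower bound on $D_\ell$ in Lemma~\ref{mainlower} agree up to a factor $1+O(s^2/\nabla)$ when $\nabla\geq s^2$. We do not know which of them is closer to the truth when $\nabla$ is linear in $s$.

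\begin{thebibliography}{99}

\bibitem{Alon} N. Alon. Degrees and choice numbers. \emph{Random Structures Algorithms} 16:364--368, 2000.

\bibitem{AS} N. Alon and J. H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem{Arch} D. Archdeacon. A note on defective colorings of graphs in surfaces. \emph{J. Graph Theory} 11:517--519, 1987.

\bibitem{BHW} M. Bria\'nski, R. Hickingbotham and D. R. Wood. Defective and clustered colouring of graphs with given girth. arXiv:2404.14940.

\bibitem{CCW} L. J. Cowen, R. H. Cowen and D. R. Woodall. Defective colorings of graphs in surfaces: partitions into subgraphs of bounded valency. \emph{J. Graph Theory} 10:187--195, 1986.

\bibitem{DPS} Z. Dvo\v r\'ak, J. Pek\'arek and J.-S. Sereni. On generalized choice and coloring numbers. arXiv:1801.06824.

\bibitem{ERS} T. Eden, D. Ron and C. Seshadhri. Faster sublinear approximations of $k$-cliques for low arboricity graphs. arXiv:1811.04425.

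\bibitem{EKKOS} K. Edwards, D. Y. Kang, J. Kim, S. Oum and P. Seymour. A relative of Hadwiger's conjecture. \emph{SIAM J. Discrete Math.} 29:2385--2388, 2015.

\bibitem{Furedi} Z. F\"uredi. New asymptotics for bipartite Tur\'an numbers. \emph{J. Combin. Theory Ser. A} 75:141--144, 1996.

\bibitem{GX} Y. Gu and R. Xu. An asymptotically tight bound on the defect in the list version of Hadwiger's conjecture. arXiv:2612.39746.

\bibitem{HS} F. Havet and J.-S. Sereni. Improper choosability of graphs and maximum average degree. \emph{J. Graph Theory} 52:181--199, 2006.

\bibitem{KB} R. Kaas and J. M. Buhrman. Mean, median and mode in binomial distributions. \emph{Statist. Neerlandica} 34:13--18, 1980.

\bibitem{Kang} R. J. Kang. Improper choosability and Property B. \emph{J. Graph Theory} 73:342--353, 2013.

\bibitem{Liu} C.-H. Liu. Defective coloring is perfect for minors. arXiv:2208.10729.

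\bibitem{LW} C.-H. Liu and D. R. Wood. Quasi-tree-partitions of graphs with an excluded subgraph. arXiv:2408.00983.

\bibitem{OOW} P. Ossona de Mendez, S. Oum and D. R. Wood. Defective colouring of graphs excluding a subgraph or minor. \emph{Combinatorica} 39:377--410, 2019. arXiv:1611.09060.

\bibitem{PRS} L. Pyber, V. R\"odl and E. Szemer\'edi. Dense graphs without 3-regular subgraphs. \emph{J. Combin. Theory Ser. B} 63:41--54, 1995.

\bibitem{Survey} D. R. Wood. Defective and clustered graph colouring. \emph{Electron. J. Combin.} DS23, 2018. arXiv:1803.07694.

\bibitem{Zermelo} E. Zermelo. Die Berechnung der Turnier-Ergebnisse als ein Maximumproblem der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} 29:436--460, 1929.

\end{thebibliography}
\end{document}
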